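\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
{\theorembodyfont{\upshape}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\op}{\overline{p}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\lop}{\operatorname{lop}}
\newcommand{\reg}{\operatorname{reg}}
\begin{document}

\begin{center}
\vspace*{1cm}
\textbf{A CONTINUOUS LYUSTERNIK--GRAVES THEOREM}

\textbf{WITH SHARP CONSTANTS.}

\textbf{APPLICATIONS TO PARAMETRIC VARIATIONAL SYSTEMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\small\textbf{Abstract:} Linear openness produces solutions, but it
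does not provide a continuous way of choosing them. We determine when the
regularity moduli alone guarantee such a choice. Let $f$ be defined on a
Hilbert space, open at rate $c$ and $L$-Lipschitz in $x$, and let $Q$ be a
convex-valued perturbation with Aubin constant $m$. If $L^{2}+m^{2}<2c^{2}$,
then the solutions of $0\in f(x,p)+Q(x,p)$ can be selected continuously, with an
error bound at every rate below $\sqrt{2c^{2}-L^{2}}-m$. Both the condition and
the rate are optimal. In particular, the Bartle--Graves Theorem holds for all
Lipschitz open maps with $L/c<\sqrt{2}$, and it fails in $\R^{6}$ for ratios
arbitrarily close to $\sqrt{2}$. Up to renorming, a result of this type holds
exactly in superreflexive spaces. The applications concern the structure of
solution sets and a dimension-free criterion for strong regularity.}

\bigskip

\section{Introduction}

Banach's Open Mapping Principle has two classical descendants. The theorems of
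Lyusternik \cite{Lyu} and Graves \cite{Gra} show that a nonlinear equation with
surjective derivative is solvable, with a linear error bound. The theorem of
Bartle and Graves \cite{BG} shows that the solution can be chosen continuously
with respect to the data. Their later histories are quite different.

Through the work of Milyutin, Ursescu, Arutyunov, Ioffe, Dontchev, Frankowska
and many others, the first result lost every reference to derivatives and
became a statement about moduli: a map open at rate $c$, perturbed by a
multifunction with Aubin constant $m<c$, is open at rate $c-m$ (see
\cite{Ioffe,DR}). Durea and Strugariu \cite{DS} obtained this as a case of a
chain rule in metric spaces and applied it to parametric variational systems.
The iterations behind these results make an arbitrary choice at every step, so
they give no continuous solution. This cannot be repaired in general. The map
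$z\mapsto z^{2}/|z|$ of the complex plane is open at rate $1$ and
$2$-Lipschitz, and it has no continuous right inverse near the origin.

For this reason, the extensions of the second result rely on convex or linear
structure. Dontchev \cite{Don} perturbs a mapping whose inverse has convex
values, Ricceri \cite{Ric} studies fixed points of convex-valued contractions,
and Arutyunov, Izmailov and Zhukovskiy \cite{AIZ} assume that all elements of
Clarke's generalized Jacobian are surjective. Conditions on the moduli alone
have been considered in finite-dimensional geometry, where maps that are both
Lipschitz and linearly open are called Lipschitz quotients \cite{BJLPS}. When
$L/c$ is close to $1$, such maps have homotopy lifting properties (Rong and Xu
\cite{RX}) and are invertible between spaces of equal dimension (see Maleva
\cite{Mal}).

Our aim is to find the exact condition on the moduli under which the two
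theorems hold together. We consider the system
\begin{equation}
0\in f(x,p)+Q(x,p),\label{sys}
\end{equation}
where $x$ lies in a Hilbert space of any dimension and $Q$ has convex values.
The condition turns out to be
\[
L^{2}+m^{2}<2c^{2}.
\]
Under it, a solution can be attached in a uniformly continuous way to every
starting point $x$ and every parameter $p$. The classical rate $c-m$ is
replaced by $\sqrt{2c^{2}-L^{2}}-m$, and the two coincide when $L=c$. No
derivative or linear approximation of $f$ is involved. We show that this rate
cannot be increased, and that just beyond the threshold there may be no
continuous local solution at all.

Some ingredients have earlier sources. Moving away from a midpoint in order to
contradict a Lipschitz bound is an idea from the injectivity theory of local
quasi-isometries of John \cite{John} and Gevirtz \cite{Gev}. Our basic estimate
says that certain solution sets are paraconvex in the sense of Michael
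\cite{Mic}. The iteration step uses Asplund's convex function \cite{Asp} and a
regularization in the spirit of Lasry and Lions \cite{LL}. One question is left
unsettled: for square systems in $\R^{n}$, $n\geq3$, we prove invertibility when
$L/c<\sqrt{2}$, but the best constant in that case may be as large as $2$.

Section 2 fixes the terminology, and Section 3 contains the main theorem. In
Section 4 we deduce a Bartle--Graves theorem, prove that the constants are
optimal, and identify the Banach spaces to which the phenomenon extends. The
last section deals with the solution mappings of parametric systems.

\section{Preliminaries}

We write $B(x,r)$ and $D(x,r)$ for open and closed balls, $d(x,A)$ for the
distance from a point to a set, and $e(A,B):=\sup\{d(a,B)\mid a\in A\}$ for the
excess. The space $\R^{n}$ carries the Euclidean norm. Throughout, $X$ is a real
Banach space, $Y\neq\{0\}$ is a normed space, and $P$ is a metric space.

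\begin{df}
A map $f:X\rightarrow Y$ is open at linear rate $c>0$ around $\ox$ if there is
$r>0$ such that
\[
B(f(x),c\rho)\subset f(B(x,\rho))\quad\text{for all }x\in B(\ox,r)\text{ and }
\rho\in(0,r).
\]
The supremum of such $c$ is denoted by $\lop f(\ox)$. The infimum of the
Lipschitz constants of $f$ on neighborhoods of $\ox$ is denoted by $\lip f(\ox)$.
\end{df}

Linear openness is equivalent to metric regularity, whose modulus is
$\reg f(\ox)=1/\lop f(\ox)$ (see \cite{DR}). A Lipschitz map satisfying the
above inclusion for all $x$ and all $\rho>0$ is a Lipschitz quotient.

Given $f:X\times P\rightarrow Y$ and $Q:X\times P\rightrightarrows Y$, the
solution mapping and the residual of (\ref{sys}) are
\[
S(p):=\{x\mid0\in f(x,p)+Q(x,p)\},\qquad\varphi(x,p):=d(-f(x,p),Q(x,p)).
\]
We fix $\ox\in S(\op)$ and put $\oy:=-f(\ox,\op)$.

\begin{df}\label{moduli}
Let $c,L>0$ and $m\geq0$. The system (\ref{sys}) has moduli $(c,L,m)$ at
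$(\ox,\op)$ if there exist $r>0$ and a nondecreasing function
$\omega:[0,\infty)\rightarrow[0,\infty)$ with $\omega(0)=\omega(0+)=0$ such
that, for all $x,x'\in B(\ox,r)$ and $p,p'\in B(\op,r)$:

(i) $B(f(x,p),c\rho)\subset f(B(x,\rho),p)$ for every $\rho\in(0,r)$;

(ii) $\|f(x,p)-f(x',p')\|\leq L\|x-x'\|+\omega(d(p,p'))$;

(iii) $Q(x,p)$ is closed and convex, and
\[
e\big(Q(x,p)\cap B(\oy,r),Q(x',p')\big)\leq m\|x-x'\|+\omega(d(p,p')).
\]
\end{df}

Thus $f$ is open and Lipschitz, and $Q$ has the Aubin property, with respect to
$x$ uniformly in $p$. Conditions (i) and (ii) force $L\geq c$.

\begin{df}
A solution retraction of rate $\gamma>0$ is a continuous map $R$ from a
neighborhood of $(\ox,\op)$ into $X$ such that
\begin{equation}
R(x,p)\in S(p)\quad\text{and}\quad\|R(x,p)-x\|\leq\gamma^{-1}\varphi(x,p).
\label{retr}
\end{equation}
\end{df}

Such a map satisfies $R(x,p)=x$ whenever $x\in S(p)$, and $p\mapsto R(\ox,p)$
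is a continuous selection of $S$ through $(\op,\ox)$. If continuity is not
required, (\ref{retr}) is the error bound which the Lyusternik--Graves Theorem
provides for every $\gamma<c-m$.

\section{Continuous solvability}

In this section the system has moduli $(c,L,m)$. In the proofs we divide the
norm of $Y$ by $c$, and decrease $r$ if necessary, so that $c=1$.

We begin by freezing the perturbation. For $\xi=(x,p)$ and $\xi'=(x',p')$ put
\begin{gather*}
\psi_{\xi}(z):=d(-f(z,p),Q(x,p)),\qquad
Z_{\xi}:=\{z\in B(\ox,r)\mid\psi_{\xi}(z)=0\},\\
d_{\xi}(z):=d(z,Z_{\xi}),\qquad
\delta(\xi,\xi'):=m\|x-x'\|+2\omega(d(p,p')).
\end{gather*}
Then $\varphi(\xi)=\psi_{\xi}(x)$. We also write
$N_{s}:=B(\ox,s)\times B(\op,s)$. The essential part of the next lemma is (c):
openness lets us increase the residual, and not only decrease it.

\begin{lm}\label{basic}
Let $c=1$. There exists $s\in(0,r/2)$ such that, for all $\xi,\xi'\in N_{s}$
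and $z\in B(\ox,s)$:

(a) $\psi_{\xi}$ is $L$-Lipschitz on $B(\ox,r)$, and
$d_{\xi}(z)\leq\psi_{\xi}(z)\leq1$;

(b) $|\psi_{\xi}(z)-\psi_{\xi'}(z)|\leq\delta(\xi,\xi')$ and
$|d_{\xi}(z)-d_{\xi'}(z)|\leq\delta(\xi,\xi')$;

(c) if $\psi_{\xi}(z)>0$ and $\tau\in(0,s)$, then
$\sup_{B(z,\tau)}\psi_{\xi}\geq\psi_{\xi}(z)+\tau$.
\end{lm}

\noindent\textbf{Proof.} The Lipschitz property follows from Definition
\ref{moduli} (ii). Conditions (ii) and (iii) also give
\begin{equation}
\psi_{\xi}(z)\leq L\|z-\ox\|+m\|x-\ox\|+2\omega(d(p,\op)).\label{small}
\end{equation}
Hence there is $s_{0}\in(0,r/2)$ such that $\psi_{\xi}(z)<\min\{1,r/2\}$ and
$\|f(z,p)+\oy\|<r/2$ for $\xi\in N_{s_{0}}$ and $z\in B(\ox,s_{0})$.

For such $\xi$ and $z$, take $q\in Q(x,p)$ and $\rho$ with
$\|f(z,p)+q\|<\rho<r/2$. By (i), there is $z'\in B(z,\rho)$ with $f(z',p)=-q$,
so $z'\in Z_{\xi}$. Since $q\in B(\oy,r)$, conditions (ii) and (iii) give
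$\psi_{\xi'}(z)\leq\rho+\delta(\xi,\xi')$ for $\xi'\in N_{s_{0}}$. Letting
$\rho$ decrease to $\psi_{\xi}(z)$ proves (a) and the first half of (b), with
$s_{0}$ in place of $s$.

By (\ref{small}) and (a), there is $s\leq s_{0}$ such that
$\|z-\ox\|+d_{\xi}(z)<s_{0}$ for $\xi\in N_{s}$ and $z\in B(\ox,s)$. A point
$z'\in Z_{\xi}$ almost nearest to $z$ then lies in $B(\ox,s_{0})$, and
\[
d_{\xi'}(z)\leq\|z-z'\|+\psi_{\xi'}(z')\leq\|z-z'\|+\delta(\xi,\xi').
\]
This completes the proof of (b).

For (c), put $y:=-f(z,p)$ and take $q\in Q(x,p)$ and $t>0$ with
$t\|y-q\|<\tau$. By (i), there is $z'\in B(z,\tau)$ with
$-f(z',p)=y+t(y-q)$. The function $d(\cdot,Q(x,p))$ is convex and vanishes at
$q$, so $\psi_{\xi}(z')\geq(1+t)\psi_{\xi}(z)$. We can choose $\|y-q\|$
arbitrarily close to $\psi_{\xi}(z)$, and then $t$ arbitrarily close to
$\tau/\psi_{\xi}(z)$.\hfill$\square$

\bigskip

In particular, $\varphi$ is continuous on $N_{s}$ and $(L+m)$-Lipschitz in $x$
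there. The second lemma is the Lyusternik iteration with a continuous step.

\begin{lm}\label{iter}
Let $c=1$, let $N\subset N_{s}$ be a neighborhood of $(\ox,\op)$, and let
$T:N\rightarrow B(\ox,s)$ be continuous. Suppose that, for some
$\vartheta\in(0,1)$ and $\gamma>0$ and all $(x,p)\in N$,
\begin{equation}
\varphi(T(x,p),p)\leq\vartheta\varphi(x,p),\qquad
\gamma\|T(x,p)-x\|\leq\varphi(x,p)-\varphi(T(x,p),p).\label{step}
\end{equation}
Then, for $(x,p)$ near $(\ox,\op)$, the iterates $x_{0}:=x$,
$x_{k+1}:=T(x_{k},p)$ converge to a solution retraction $R$ of rate $\gamma$,
and $\|R(x,p)-x_{k}\|\leq\vartheta^{k}/\gamma$. If $T$ is uniformly continuous,
so is $R$.
\end{lm}

\noindent\textbf{Proof.} Choose $t>0$ with $N_{2t}\subset N$, and consider the
points of $N_{t}$ where $\varphi<\gamma t$. They form a neighborhood of
$(\ox,\op)$. Summing the second inequality in (\ref{step}) gives
$\|x_{k}-x\|\leq\varphi(x,p)/\gamma<t$, so all the iterates are defined. In the
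same way, for $j>k$,
\[
\|x_{j}-x_{k}\|\leq\varphi(x_{k},p)/\gamma\leq\vartheta^{k}/\gamma.
\]
The convergence is therefore uniform, and the limit $R$ inherits continuity, or
uniform continuity, from the iterates. Finally, $\varphi(R(x,p),p)=0$, and the
values of $Q$ are closed.\hfill$\square$

\bigskip

We come to the main result. The natural step would be the projection onto
$Z_{\xi}$, which may be empty or discontinuous. We replace it by a regularized
projection, which behaves like an average of nearest points.

\begin{thm}\label{main}
Let $X$ be a Hilbert space, $Y$ a normed space and $P$ a metric space. Consider
$f:X\times P\rightarrow Y$, $Q:X\times P\rightrightarrows Y$ and
$\ox\in S(\op)$, and assume that:

(i) the system (\ref{sys}) has moduli $(c,L,m)$ at $(\ox,\op)$;

(ii) $L^{2}+m^{2}<2c^{2}$.

\noindent Then there is a uniformly continuous solution retraction $R$ of any
prescribed rate $\gamma$ with
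\[
0<\gamma<\sqrt{2c^{2}-L^{2}}-m.
\]
Moreover, if $m=0$ and $\omega(t)=Ct^{a}$ with $a\in(0,1]$, then $R$ can be
taken H\"older continuous, with an exponent depending only on $L/c$, $\gamma/c$
and $a$.
\end{thm}

\noindent\textbf{Proof.} Let $c=1$. Increasing $L$ slightly, we may assume that
$L>1$. Put
\[
\alpha:=\sqrt{L^{2}-1},\qquad\beta:=\sqrt{2-L^{2}}.
\]
Then $\alpha^{2}+\beta^{2}=1$ and $\alpha^{2}+m^{2}<1$. Choose $\lambda\geq1$ so
large that
\[
\vartheta:=(1+\lambda^{-1})\sqrt{\alpha^{2}+m^{2}}<1\quad\text{and}\quad
\gamma\leq\beta-m-\lambda^{-1}.
\]
Let $N$ be the set of all $\xi=(x,p)\in N_{s}$ with
$\|x-\ox\|+(1+2/\alpha)\varphi(\xi)<s$.

\emph{Definition of the step.} Fix $\xi=(x,p)\in N$. The function
\[
h(u):=\|u\|^{2}-d_{\xi}(x+u)^{2}
=\sup_{z\in Z_{\xi}}\big(2\langle u,z-x\rangle-\|z-x\|^{2}\big)
\]
is convex and continuous on $X$. Hence $h+\lambda\|\cdot\|^{2}$ has a unique
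minimizer $v$. Define
\[
z_{\xi}:=x+v,\qquad T(\xi):=x-\lambda v,\qquad t:=\|T(\xi)-x\|=\lambda\|v\|.
\]
The optimality condition is $h(u)\geq h(v)-2\lambda\langle v,u-v\rangle$ for
all $u$. Writing $z=x+u$ and completing the square, we obtain
\begin{equation}
d_{\xi}(z)^{2}\leq\|z-T(\xi)\|^{2}+\rho^{2}\quad\text{for all }z\in X,
\label{parab}
\end{equation}
where $\rho^{2}:=d_{\xi}(z_{\xi})^{2}-(1+\lambda)^{2}\|v\|^{2}$. Taking
$z=T(\xi)$ shows that this number is nonnegative, and we take $\rho\geq0$. Since
$d_{\xi}(z_{\xi})\leq\varphi(\xi)+\|v\|$ by Lemma \ref{basic} (a), we get
\begin{equation}
t\leq\varphi(\xi)\quad\text{and}\quad
\sqrt{\rho^{2}+t^{2}}\leq\varphi(\xi)+\lambda^{-1}t.\label{pyth}
\end{equation}
In particular, $z_{\xi}$ and $T(\xi)$ lie in $B(\ox,s)$, and
$\rho\leq2\varphi(\xi)$.

\emph{Decrease of the residual.} We claim that
\begin{equation}
\psi_{\xi}(T(\xi))\leq\alpha\rho.\label{key}
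\end{equation}
On $B(\ox,r)$ we have $\psi_{\xi}\leq Ld_{\xi}$. If $\rho=0$, the claim
therefore follows from (\ref{parab}). Suppose that $\rho>0$ and
$\psi_{\xi}(T(\xi))>0$, and put $\tau:=\rho/\alpha<s$. By Lemma \ref{basic} (c)
and (\ref{parab}),
\[
\psi_{\xi}(T(\xi))+\tau\leq\sup_{B(T(\xi),\tau)}\psi_{\xi}
\leq L\sqrt{\tau^{2}+\rho^{2}}=L^{2}\tau.
\]
Thus $\psi_{\xi}(T(\xi))\leq\alpha^{2}\tau=\alpha\rho$, as claimed.

Lemma \ref{basic} (b) now gives $\varphi(T(\xi),p)\leq\alpha\rho+mt$. By the
Cauchy--Schwarz inequality and (\ref{pyth}),
\begin{align*}
\varphi(T(\xi),p)&\leq\sqrt{\alpha^{2}+m^{2}}\sqrt{\rho^{2}+t^{2}}
\leq\vartheta\varphi(\xi),\\
\varphi(T(\xi),p)+\gamma t&\leq\alpha\rho+\beta t-\lambda^{-1}t
\leq\sqrt{\rho^{2}+t^{2}}-\lambda^{-1}t\leq\varphi(\xi).
\end{align*}
These are the two inequalities in (\ref{step}).

\emph{Continuity of the step.} The point $z_{\xi}$ minimizes
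\[
G_{\xi}(z):=(1+\lambda)\|z-x\|^{2}-d_{\xi}(z)^{2},
\]
which is the sum of a convex function and $\lambda\|z\|^{2}$. Hence
$G_{\xi}(z)\geq G_{\xi}(z_{\xi})+\lambda\|z-z_{\xi}\|^{2}$ for all $z$. Let
$\xi'\in N$, $\delta:=\delta(\xi,\xi')$ and $\Delta:=\|z_{\xi}-z_{\xi'}\|$. By
Lemma \ref{basic}, $|d_{\xi}^{2}-d_{\xi'}^{2}|\leq2\delta$ on $B(\ox,s)$. Adding
the inequality for $G_{\xi}$ at $z_{\xi'}$ to the one for $G_{\xi'}$ at
$z_{\xi}$, we find
\[
2\lambda\Delta^{2}\leq2(1+\lambda)\Delta\|x-x'\|+4\delta.
\]
Therefore $\lambda\Delta\leq(1+\lambda)\|x-x'\|+\sqrt{2\lambda\delta}$. Since
$T(\xi)=(1+\lambda)x-\lambda z_{\xi}$,
\begin{equation}
\|T(\xi)-T(\xi')\|\leq K\|x-x'\|+\sqrt{2\lambda\delta(\xi,\xi')},
\qquad K:=2(1+\lambda).\label{cont}
\end{equation}
So $T$ is uniformly continuous, and Lemma \ref{iter} gives the first
conclusion.

For the second, let $m=0$. Then $\delta$ depends only on $p$ and $p'$. Put
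$E:=\|x-x'\|+\sqrt{2\lambda\delta}$. By (\ref{cont}), the iterates issued from
$\xi$ and $\xi'$ satisfy $\|x_{k}-x_{k}'\|\leq K^{k}E$, whence
\[
\|R(\xi)-R(\xi')\|\leq K^{k}E+2\vartheta^{k}/\gamma\quad\text{for all }k\geq0.
\]
On a small neighborhood we have $E\leq1$. If $E>0$, choose $k$ with
$(\vartheta/K)^{k+1}<E\leq(\vartheta/K)^{k}$. The right-hand side is then at most
$(1+2/\gamma)\vartheta^{-1}E^{b}$, where
$b:=\log(1/\vartheta)/\log(K/\vartheta)$. Thus $R$ is H\"older continuous with
exponent $ab/2$.\hfill$\square$

\section{Consequences}

The first consequence is a Bartle--Graves theorem whose hypotheses involve only
the moduli.

\begin{thm}\label{bg}
Let $X$ be a Hilbert space and let $f,g:X\rightarrow Y$ be Lipschitz around
$\ox$. Suppose that
\[
\lip f(\ox)^{2}+\lip g(\ox)^{2}<2\lop f(\ox)^{2},
\]
and let $0<\gamma<\sqrt{2\lop f(\ox)^{2}-\lip f(\ox)^{2}}-\lip g(\ox)$. Then
$f+g$ has a uniformly continuous right inverse $\sigma$ on a neighborhood of
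$y_{0}:=f(\ox)+g(\ox)$, with
\[
\|\sigma(y)-\ox\|\leq\gamma^{-1}\|y-y_{0}\|.
\]
In particular, if $\lip f(\ox)\cdot\reg f(\ox)<\sqrt{2}$, then $f$ has a local
right inverse through $\ox$, and it can be taken H\"older continuous.
\end{thm}

\noindent\textbf{Proof.} Apply Theorem \ref{main} with $P=Y$, $\op=y_{0}$ and
$Q(x,y):=\{g(x)-y\}$, and put $\sigma(y):=R(\ox,y)$. For the last assertion take
$g=0$ and $m=0$.\hfill$\square$

\begin{rmk}
If $f$ is a bounded linear surjection onto a Banach space, then $L=c=1$ for the
quotient norm on $Y$. The condition becomes $m<1$ and the rate becomes $1-m$.
Thus Theorem \ref{bg} contains the Bartle--Graves Theorem for strictly
differentiable maps on Hilbert spaces.

It also applies when no linearization is useful. Consider the map
$(z,t)\mapsto z\exp(i\varepsilon\log|z|)$ from $\mathbb{C}\times\R$ to
$\mathbb{C}$, extended by $0$ for $z=0$. Its ratio $L/c$ tends to $1$ as
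$\varepsilon\rightarrow0$, while its generalized Jacobian at the origin contains
the zero matrix for every $\varepsilon>0$.

The map $f$ cannot be replaced by a multifunction. The mapping
$x\mapsto[-|x|,\infty)$ on $\R$ has openness rate and Aubin constant equal to
$1$, but the inverse images of negative numbers are disconnected.
\end{rmk}

We turn to optimality. For $x=(u,v,w)\in\R^{3}$ and $\theta\in[0,\pi]$ put
\[
f_{\theta}(x):=v\cos\theta+(|w|-|u|)\sin\theta.
\]
This function is Lipschitz with constant $\sqrt{1+\sin^{2}\theta}$. From any
point, it increases at unit speed in one of the directions
$(0,\cos\theta,\pm\sin\theta)$ and decreases at unit speed in one of the
directions $(\pm\sin\theta,-\cos\theta,0)$. Hence it is open at rate $1$.

\begin{examp}\label{rate}
Let $\theta\in(0,\pi/2]$ and $0\leq m\leq\cos\theta$. Take $f=f_{\theta}$ and
$Q(x,p):=\{p-mv\}$, with $p\in\R$. The moduli at the origin are $(1,L,m)$, where
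$\sqrt{2-L^{2}}=\cos\theta$.

Suppose that $R$ is a solution retraction of rate $\gamma$, and let $p>0$ be
small. On the segment $\{(u,0,0)\mid|u|\leq p/\sin\theta\}$ the residual is at
most $p$, and it vanishes at both ends. So $R(\cdot,p)$ fixes the ends, and
sends some point of the segment to a solution with $u=0$. This solution
satisfies
\[
(\cos\theta-m)v+|w|\sin\theta=-p.
\]
If $m=\cos\theta$, that is, if $L^{2}+m^{2}=2$, this is impossible. Otherwise
$|v|\geq p/(\cos\theta-m)$, and (\ref{retr}) gives
$\gamma\leq\sqrt{2-L^{2}}-m$. For $L=c$ the bound $\gamma\leq c-m$ is already
forced by linear maps. Thus the strict inequality (ii) and the bound on the rate
in Theorem \ref{main} are optimal for all values of the moduli.
\end{examp}

In this example continuous selections of $S$ still exist, although retractions
may not. The next theorem shows that, just beyond the threshold, even a single
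continuous local solution may fail to exist.

\begin{thm}\label{sharp}
Let $m\in[0,1)$ and $\varepsilon\in(0,1)$. There exist a Lipschitz quotient
$f:\R^{6}\rightarrow\R^{4}$, with $f(0)=0$ and constants
\[
c\geq1-\varepsilon,\qquad L\leq\sqrt{2-m^{2}}+\varepsilon,
\]
and a linear map $g$ of norm $m$, such that $f+g$ has no continuous right
inverse on any neighborhood of $0$.
\end{thm}

\noindent\textbf{Proof.} We first modify the linear function $v$ so that one of
its level surfaces acquires a handle. We then place such handles periodically,
and let the remaining variables translate them through a full period.

\emph{One handle.} Put $\theta_{1}:=\arccos m\in(0,\pi/2]$ and
$\eta:=\varepsilon/3$. Define
\[
\theta(\rho):=\min\Big\{\theta_{1}+\eta,\ \max\Big\{0,\eta\log\frac{1}{2\rho}
\Big\}\Big\},\qquad G(x):=f_{\theta(\|x\|)}(x),
\]
with $\theta(0):=\theta_{1}+\eta$. Then $G(x)=v$ for $\|x\|\geq1/2$. We have
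$|\partial_{\theta}f_{\theta}(x)|\leq\|x\|$ and
$\rho|\theta'(\rho)|\leq\eta$ almost everywhere, so the variation of $\theta$
changes slopes by at most $\eta$. Consequently, $G$ is Lipschitz with constant
$L_{0}:=\sqrt{2-m^{2}}+2\eta$. Also, at every point there are unit directions
in which its one-sided derivative is at least $1-\eta$ and at most $-(1-\eta)$,
respectively.

\emph{A periodic array.} Put $E(x):=G(x)-v$ and
$\iota(\zeta):=(\zeta_{1},0,\zeta_{2})$ for $\zeta\in\R^{2}$. For
$t\in(0,1/2]$ define
\[
G_{t,\zeta}(x):=v+t\sum_{k\in\mathbb{Z}^{2}}
E\Big(\frac{x-\iota(k+\zeta)}{t}\Big),\qquad G_{0,\zeta}(x):=v.
\]
The summands have disjoint supports, so $G_{t,\zeta}$ has the same slope bounds
as $G$. It is open at rate $1-\eta$ at all points and for all radii. Indeed, for
$c<1-\eta$, the functions $\pm G_{t,\zeta}-c\|\cdot-x\|$ have no local maximum,
so their maxima over $D(x,\rho)$ are attained on the boundary. The function
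$G_{t,\zeta}(x)$ is $\mathbb{Z}^{2}$-periodic in $\zeta$. It is Lipschitz in
$(t,\zeta)$, uniformly in $x$, because $E$ is Lipschitz with compact support.

\emph{The obstruction.} Put $H(x):=G_{1/2,0}(x)-mv$. We claim that there is no
continuous map $\sigma:\R^{2}\rightarrow H^{-1}(0)$ at bounded distance from
$-\iota$.

On $B(0,1/4)$, and on the whole $v$-axis,
\[
H(x)=\big(\cos\theta(2\|x\|)-m\big)v+(|w|-|u|)\sin\theta(2\|x\|).
\]
Choose $0<r_{1}<r_{0}<r_{2}<1/4$ with $\theta(2r_{0})=\theta_{1}$. The
coefficient of $v$ has the sign of $\|x\|-r_{0}$, and the sine is positive on
$B(0,1/4)$. Let $D_{+}$ be the disc in the plane $u=0$ formed by the two
half-ellipses
\[
\Big\{v\leq0,\ \frac{v^{2}}{r_{1}^{2}}+\frac{w^{2}}{r_{0}^{2}}\leq1\Big\}
\quad\text{and}\quad
\Big\{v\geq0,\ \frac{v^{2}}{r_{2}^{2}}+\frac{w^{2}}{r_{0}^{2}}\leq1\Big\}.
\]
On its boundary curve $\partial D_{+}$ both terms of $H$ are nonnegative, and
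they do not vanish together. Hence $H>0$ there. Let $D_{-}$ be the image of
$D_{+}$ under $(u,v,w)\mapsto(w,-v,u)$. Then $H<0$ on $\partial D_{-}$, and
\[
D_{+}\cap D_{-}=I:=\{(0,v,0)\mid|v|\leq r_{1}\}.
\]
Moreover, $H\neq0$ on the two rays $\{(0,v,0)\mid|v|\geq r_{2}\}$.

Suppose that $\sigma$ exists. Its image is closed and lies in a slab
$|v|\leq\mathrm{const}$, so it is at positive distance from
$\partial D_{+}\cup\partial D_{-}$ and from the two rays. Approximate $\sigma$
uniformly by a smooth map and add a small generic vector. By Sard's theorem we
obtain a smooth map, again denoted by $\sigma$, which avoids these sets, is at
bounded distance from $-\iota$, and is transversal to the planes $u=0$ and $w=0$
and to the $v$-axis.

The sets $\sigma^{-1}(D_{+})$ and $\sigma^{-1}(D_{-})$ are then finite unions of
smooth Jordan curves in $\R^{2}$. They cross transversally, exactly at the
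points of $\sigma^{-1}(I)$. Hence $\sigma^{-1}(I)$ has an even number of
elements.

On the other hand, consider the following curve $\Gamma$. It descends the
$v$-axis from $+\infty$ to $r_{2}$, follows $\partial D_{+}$ to $v=-r_{1}$, runs
through $I$ at unit speed, follows $\partial D_{-}$ to $v=-r_{2}$, and descends
to $-\infty$. Parametrize it so that $\Gamma(\tau)=(0,-\tau,0)$ for large
$|\tau|$. The map $(\zeta,\tau)\mapsto\sigma(\zeta)-\Gamma(\tau)$ is at bounded
distance from a linear automorphism of $\R^{3}$, so its Brouwer degree is
$\pm1$. Its zeros are nondegenerate and correspond to the points of
$\sigma^{-1}(I)$. Their number is therefore odd. This contradiction proves the
claim.

\emph{The map $f$.} Let $\Sigma\subset\R^{3}$ be a torus of revolution. On a
small tubular neighborhood, the two angular coordinates define a Lipschitz map
$\zeta(y)\in\R^{2}/\mathbb{Z}^{2}$, which is a homeomorphism on $\Sigma$. Let
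$t:\R^{3}\rightarrow[0,1/2]$ be Lipschitz, compactly supported in this
neighborhood, and equal to $1/2$ on $\Sigma$. The function
\[
e(x,y):=G_{t(y),\zeta(y)}(x)-v,
\]
extended by zero, is Lipschitz in $y$ uniformly in $x$. After dilating $\Sigma$
together with these data, we may assume that it is $\eta$-Lipschitz in $y$.

Choose $y_{j}\rightarrow0$ and positive $\lambda_{j}\rightarrow0$ so that the
functions
\[
e_{j}(x,y):=\lambda_{j}\,e\big(x/\lambda_{j},(y-y_{j})/\lambda_{j}\big)
\]
are supported, with respect to $y$, in pairwise disjoint balls not containing
$0$. On $\R^{3}\times\R^{3}$ define
\[
f(x,y):=\Big(v+\sum_{j}e_{j}(x,y),\ y\Big),\qquad g(x,y):=(-mv,0).
\]
The first component of $f$ is $L_{0}$-Lipschitz and open at rate $1-\eta$ in
$x$, and it is $\eta$-Lipschitz in $y$. So $f$ is $(L_{0}+\eta)$-Lipschitz.
Adjusting first $y$ and then $x$ shows that it is open at rate
$(1-\eta)/(1+\eta)\geq1-\varepsilon$.

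A continuous right inverse of $f+g$ near $0$ would be defined on
$\{0\}\times(y_{j}+\lambda_{j}\Sigma)$ for large $j$. After rescaling, its first
component would give a continuous periodic map $x:\R^{2}\rightarrow\R^{3}$ with
$H(x(\zeta)-\iota(\zeta))=0$. Then $\sigma:=x-\iota$ contradicts the
claim.\hfill$\square$

\bigskip

The Hilbert norm entered through (\ref{parab}). For a general norm the constants
change, and smoothness decides whether anything survives.

\begin{thm}\label{smooth}
Let $X$ be uniformly smooth and $\varepsilon\in(0,1)$. There exists $\kappa>0$,
depending only on $X$ and $\varepsilon$, such that every system on $X$ with
moduli $(c,L,m)$ and $L\leq(1+\kappa)c$ has a solution retraction of any rate
$\gamma$ with $0<\gamma<(1-\varepsilon)c-m$.
\end{thm}

\noindent\textbf{Proof.} By uniform smoothness, there is $K\geq1$ such that
\begin{equation}
\|u+h\|\leq\|u\|+\langle u^{\ast},h\rangle+\varepsilon/8\quad\text{whenever }
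\|u\|\geq K,\ \|h\|\leq4,\label{us}
\end{equation}
where $u^{\ast}$ is the unit functional norming $u$. Put
$\kappa:=\varepsilon/(8K)$, let $c=1$, and choose $\eta\in(0,\varepsilon/4)$ with
$(\gamma+m)(1+\eta)\leq1-\varepsilon$. Let $N$ consist of the points
$\xi\in N_{s}$ with $\|x-\ox\|+4K\varphi(\xi)<s$.

If $\xi\in N$ and $\varphi(\xi)>0$, Lemma \ref{basic} (a) provides $z$ with
\begin{equation}
\psi_{\xi}(z)<\eta\varphi(\xi),\qquad\|z-x\|<(1+\eta)\varphi(\xi).\label{loc}
\end{equation}
For this fixed $z$, both inequalities persist near $\xi$. Hence there are points
$z_{i}$ and a locally finite continuous partition of unity $(\mu_{i})$ on
$N\cap\{\varphi>0\}$ such that (\ref{loc}) holds with $z=z_{i}$ whenever
$\mu_{i}(\xi)>0$. Put $T(\xi):=\sum_{i}\mu_{i}(\xi)z_{i}$ on this set, and
$T(\xi):=x$ where $\varphi=0$. Then $\|T(\xi)-x\|\leq(1+\eta)\varphi(\xi)$, and
$T$ is continuous on $N$.

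Fix $\xi$, and write $w:=T(\xi)$, $\varphi:=\varphi(\xi)$ and
$\tau:=4K\varphi$. Suppose that $\psi_{\xi}(w)>0$. If $z\in B(w,\tau)$ satisfies
$\psi_{\xi}(z)>\psi_{\xi}(w)+\tau/2$, then $\|z-w\|\geq K\varphi$, because
$L\leq2$. Apply (\ref{us}) with $u=(z-w)/\varphi$ and $h=(w-z_{i})/\varphi$, and
average over $i$. The linear terms cancel, so
\[
\psi_{\xi}(z)\leq\eta\varphi+L\sum_{i}\mu_{i}(\xi)\|z-z_{i}\|
\leq\eta\varphi+L(\tau+\varepsilon\varphi/8).
\]
By Lemma \ref{basic} (c),
$\psi_{\xi}(w)\leq\eta\varphi+\kappa\tau+\varepsilon\varphi/4
\leq\varepsilon\varphi$. This bound is trivial if $\psi_{\xi}(w)=0$.

It follows that $\varphi(w,p)\leq\vartheta\varphi$, with
$\vartheta:=\varepsilon+m(1+\eta)<1$, and that
$\gamma\|w-x\|\leq(1-\vartheta)\varphi$. Lemma \ref{iter}
applies.\hfill$\square$

\begin{cor}
A Banach space is superreflexive if and only if it has an equivalent norm with
the following property: for some $\kappa>0$, every system with moduli $(c,L,0)$
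and $L\leq(1+\kappa)c$ has a solution retraction.
\end{cor}

\noindent\textbf{Proof.} A superreflexive space has an equivalent uniformly
smooth norm \cite{Enf}, to which Theorem \ref{smooth} applies.

Suppose that $X$ is not superreflexive, and fix any equivalent norm. By James'
theorem \cite{Jam}, this norm is not uniformly non-square. That is, for every
$\eta\in(0,1/2)$ there are unit vectors $a,b$ with $\|a\pm b\|>2-\eta$. Let
$x_{1}^{\ast}$ and $x_{2}^{\ast}$ be unit functionals norming $a+b$ and $a-b$,
and put
\[
u:=(x_{1}^{\ast}+x_{2}^{\ast})/2,\qquad w:=(x_{1}^{\ast}-x_{2}^{\ast})/2,
\qquad f:=|w|-|u|.
\]
The function $f$ is $1$-Lipschitz, since
$|u|+|w|=\max\{|x_{1}^{\ast}|,|x_{2}^{\ast}|\}$. We have $u(a),w(b)>1-\eta$ and
$|u(b)|,|w(a)|<\eta/2$. Moving along $\pm b$ or $\pm a$ shows that $f$ is open
at rate $1-2\eta$.

For small $p>0$, the equation $f(x)+p=0$ has two small opposite solutions on the
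line $\R a$, and no solution with $u(x)=0$. A solution retraction would map the
segment between these two solutions to a path of solutions crossing $u=0$. So
none exists, although $L/c=(1-2\eta)^{-1}$ is arbitrarily close to
$1$.\hfill$\square$

\section{Applications}

\subsection{Structure of the solution mapping}

A solution retraction gives more than one continuous selection. It also extends
prescribed selections and controls the local topology of the solution sets.

\begin{thm}\label{struct}
Under the assumptions of Theorem \ref{main} or of Theorem \ref{smooth}, let
$\gamma$ be an admissible rate and put $M:=1+(L+m)/\gamma$. There exists $t>0$
such that:

(i) every continuous selection of $S$ which is defined on a relatively closed
subset of $B(\op,t)$ and takes values in $B(\ox,t)$ extends to a continuous
selection of $S$ on $B(\op,t)$;

(ii) if $p\in B(\op,t)$, $x\in S(p)\cap B(\ox,t)$ and $0<\rho\leq2t$, then
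$S(p)\cap B(x,\rho)$ is contractible within $S(p)\cap B(x,M\rho)$.
\end{thm}

\noindent\textbf{Proof.} Choose $t$ so that $N_{3t}$ is contained in $N_{s}$ and
in the domain of a solution retraction $R$ of rate $\gamma$.

(i) By Dugundji's theorem \cite{Dug}, a continuous map from a closed subset of a
metric space into a convex subset of a normed space has a continuous extension
with values in that convex set. Extend the given selection to
$\sigma:B(\op,t)\rightarrow B(\ox,t)$, and take $p\mapsto R(\sigma(p),p)$.

(ii) On $B(x,\rho)$ we have $\varphi(\cdot,p)<(L+m)\rho$. By (\ref{retr}), the
homotopy $(z,\tau)\mapsto R((1-\tau)z+\tau x,p)$ stays in
$S(p)\cap B(x,M\rho)$. It joins the inclusion to the constant map with value
$x$.\hfill$\square$

\subsection{Parametric equations in finite dimensions}

Linear openness alone does not give solution sets of the expected dimension:
Cs\"ornyei \cite{Cso} constructed a Lipschitz quotient from $\R^{3}$ onto
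$\R^{2}$ which is constant on a plane. Below the threshold $\sqrt{2}$ this
cannot happen.

\begin{thm}\label{fin}
Let $X=\R^{n}$ and $\dim Y=k$. Suppose that the system $f(x,p)=0$ has moduli
$(c,L,0)$ at $(\ox,\op)$, with $L<\sqrt{2}\,c$. Then there is $t>0$ such that
$S(p)\cap D(\ox,t)$ has covering dimension at most $n-k$ for every
$p\in B(\op,t)$.

Moreover, if $n=k$, then $S$ has a single-valued localization $\sigma$ around
$(\op,\ox)$, and
\[
\|\sigma(p)-\sigma(p')\|\leq c^{-1}\omega(d(p,p')).
\]
\end{thm}

\noindent\textbf{Proof.} Note that $k\leq n$, since a Lipschitz image of a ball
of $\R^{n}$ has interior points in $Y$. Apply Theorem \ref{main} to the system
$f(x,p)-y=0$, with parameter $(p,y)$. We obtain a solution retraction
$R(x,p,y)$ of some rate $\gamma$. Choose $t<r/2$ so that $R$ maps
$D(\ox,t)\times B(\op,t)\times B(0,t)$ into $D(\ox,r/2)$. Fix
$p\in B(\op,t)$, and put
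\[
A:=S(p)\cap D(\ox,t),\qquad A_{y}:=\{x\in D(\ox,r/2)\mid f(x,p)=y\}.
\]
By Eilenberg's inequality \cite[2.10.25]{Fed}, the compact set $A_{y}$ has
finite $(n-k)$-dimensional Hausdorff measure for almost every $y$. A set of zero
$(d+1)$-dimensional Hausdorff measure has covering dimension at most $d$
\cite[Chapter VII]{HW}. Hence $\dim A_{y}\leq n-k$ for almost every $y$.

The map $R(\cdot,p,y)$ sends $A$ continuously into $A_{y}$ and moves points by
at most $\|y\|/\gamma$. Take such $y$ arbitrarily close to $0$, and pull back
fine open covers of $A_{y}$ of multiplicity at most $n-k+1$. This gives open
covers of the compact set $A$ with the same bound on the multiplicity and with
arbitrarily small mesh. Thus $\dim A\leq n-k$.

Now let $n=k$. By Theorem \ref{struct} (ii), there is $t'\in(0,t)$ such that,
for $p$ near $\op$, any two points of $S(p)\cap B(\ox,t')$ are joined by a path
in $A$. Since $\dim A\leq0$, the set $S(p)\cap B(\ox,t')$ has at most one point.
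For $p$ near $\op$ it contains $\sigma(p):=R(\ox,p,0)$. Finally,
$\|f(\sigma(p),p')\|\leq\omega(d(p,p'))$, so openness provides a point of
$S(p')$ in every ball about $\sigma(p)$ of radius greater than
$c^{-1}\omega(d(p,p'))$. For $p,p'$ near $\op$, and radii close to this bound,
that point must be $\sigma(p')$.\hfill$\square$

\bigskip

Recall that $f$ is strongly metrically regular around $\ox$ if $f^{-1}$ has a
Lipschitz single-valued localization around $(f(\ox),\ox)$.

\begin{cor}\label{strong}
Let $n\geq1$ and $f:\R^{n}\rightarrow\R^{n}$.

(i) If $\lip f(\ox)\cdot\reg f(\ox)<\sqrt{2}$, then $f$ is strongly metrically
regular around $\ox$.

(ii) If $f$ is a Lipschitz quotient with $L<\sqrt{2}\,c$, then $f$ is a
bi-Lipschitz homeomorphism.
\end{cor}

\noindent\textbf{Proof.} For (i), apply Theorem \ref{fin} to $f(x)-p=0$. In case
(ii), it follows that $f$ is a local homeomorphism whose local inverses are
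$c^{-1}$-Lipschitz. Such a map of $\R^{n}$ is a global homeomorphism
\cite{John}, and its inverse is $c^{-1}$-Lipschitz.\hfill$\square$

\begin{rmk}
The product of $z\mapsto z^{2}/|z|$ with the identity of $\R^{n-2}$ shows that
$\sqrt{2}$ cannot be replaced in Corollary \ref{strong} by a number greater than
$2$. The value $2$ is known to be correct in the plane \cite{Mal} and, in all
dimensions, for mappings of bounded length distortion, which are discrete by
definition \cite{KLT}. The map in Theorem \ref{sharp} has a domain of larger
dimension than its target, so it does not decide the square case. We do not
know the best constant in Corollary \ref{strong} for $n\geq3$.
\end{rmk}

\begin{thebibliography}{99}
\small

\bibitem{AIZ} A. V. Arutyunov, A. F. Izmailov, S. E. Zhukovskiy,
\emph{Continuous selections of solutions for locally Lipschitzian equations},
J. Optim. Theory Appl. 185 (2020), 679--699.

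\bibitem{Asp} E. Asplund, \emph{\v{C}eby\v{s}ev sets in Hilbert space}, Trans.
Amer. Math. Soc. 144 (1969), 235--240.

\bibitem{BG} R. G. Bartle, L. M. Graves, \emph{Mappings between function
spaces}, Trans. Amer. Math. Soc. 72 (1952), 400--413.

\bibitem{BJLPS} S. Bates, W. B. Johnson, J. Lindenstrauss, D. Preiss,
G. Schechtman, \emph{Affine approximation of Lipschitz functions and nonlinear
quotients}, Geom. Funct. Anal. 9 (1999), 1092--1127.

\bibitem{Cso} M. Cs\"ornyei, \emph{Can one squash a space into the plane without
squashing?}, Geom. Funct. Anal. 11 (2001), 933--952.

\bibitem{Don} A. L. Dontchev, \emph{A local selection theorem for metrically
regular mappings}, J. Convex Anal. 11 (2004), 81--94.

\bibitem{DR} A. L. Dontchev, R. T. Rockafellar, \emph{Implicit Functions and
Solution Mappings}, Springer, 2009.

\bibitem{Dug} J. Dugundji, \emph{An extension of Tietze's theorem}, Pacific J.
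Math. 1 (1951), 353--367.

\bibitem{DS} M. Durea, R. Strugariu, \emph{Chain rules for linear openness in
metric spaces. Applications to parametric variational systems}, arXiv preprint,
2011.

\bibitem{Enf} P. Enflo, \emph{Banach spaces which can be given an equivalent
uniformly convex norm}, Israel J. Math. 13 (1972), 281--288.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Gev} J. Gevirtz, \emph{Injectivity in Banach spaces and the Mazur--Ulam
theorem on isometries}, Trans. Amer. Math. Soc. 274 (1982), 307--318.

\bibitem{Gra} L. M. Graves, \emph{Some mapping theorems}, Duke Math. J. 17
(1950), 111--114.

\bibitem{HW} W. Hurewicz, H. Wallman, \emph{Dimension Theory}, Princeton
University Press, 1941.

\bibitem{Ioffe} A. D. Ioffe, \emph{Variational Analysis of Regular Mappings},
Springer, 2017.

\bibitem{Jam} R. C. James, \emph{Super-reflexive Banach spaces}, Canad. J. Math.
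24 (1972), 896--904.

\bibitem{John} F. John, \emph{On quasi-isometric mappings, I}, Comm. Pure Appl.
Math. 21 (1968), 77--110.

\bibitem{KLT} A. Kauranen, R. Luisto, V. Tengvall, \emph{On BLD-mappings with
small distortion}, Complex Anal. Synerg. 7 (2021).

\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{A remark on regularization in
Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem{Lyu} L. A. Lyusternik, \emph{On the conditional extrema of
functionals}, Mat. Sbornik 41 (1934), 390--401.

\bibitem{Mal} O. Maleva, \emph{Lipschitz quotient mappings with good ratio of
constants}, Mathematika 49 (2002), 159--165.

\bibitem{Mic} E. Michael, \emph{Paraconvex sets}, Math. Scand. 7 (1959),
372--376.

\bibitem{Ric} B. Ricceri, \emph{Une propri\'et\'e topologique de l'ensemble des
points fixes d'une contraction multivoque \`a valeurs convexes}, Atti Accad.
Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. 81 (1987), 283--286.

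\bibitem{RX} X. Rong, S. Xu, \emph{Stability of $e^{\epsilon}$-Lipschitz and
co-Lipschitz maps in Gromov--Hausdorff topology}, Adv. Math. 231 (2012),
774--797.

\end{thebibliography}

\end{document}
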